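# Necessary and sufficient conditions for the ergodicity of affine processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which affine processes on $\mathbb R_+^m\times\mathbb R^n$ are weakly ergodic, which are ergodic in total variation, and which are exponentially ergodic. The only standing assumption is the customary first moment of the branching jump measures. The diffusion may be degenerate or absent, the jump measures may be singular and of infinite variation, and the boundary may be attained. For stable drift we give upper and lower bounds of the same form on the distance to equilibrium. They show that a logarithmic moment of the immigration measure does not give an exponential rate, contrary to earlier claims. We also prove that the limit law is absolutely continuous unless it charges a hyperplane.

## 1. Introduction

### 1.1 Setting

Let $D=\mathbb R_+^m\times\mathbb R^n$, $d=m+n$, $I=\{1,\dots,m\}$ and $J=\{m+1,\dots,d\}$. We write $\mathbb R^I,\mathbb R^J,\dots$ for coordinate subspaces and $x_I,x_J,\dots$ for the projections onto them. Put $\mathbf 1=\sum_{k\in I}e_k$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear.

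We use the admissible parameters of [JKR, FJKR2]:

- positive semidefinite matrices $a$ and $\alpha_k$, $k\in I$, with ranges in $\mathbb R^J$ and $\mathbb R^{\{k\}\cup J}$ respectively;
- a vector $b\in D$ and a measure $\nu$ on $D\setminus\{0\}$ with $\int 1\wedge(|z_I|+|z|^2)\,\nu(dz)<\infty$;
- measures $\mu_k$, $k\in I$, on $D\setminus\{0\}$ with $\int\big(|z|\wedge|z|^2+\sum_{l\in I\setminus\{k\}}z_l\big)\mu_k(dz)<\infty$;
- a $d\times d$ matrix $\beta$ with $\beta_{IJ}=0$ and $\beta_{lk}\ge\int z_l\,\mu_k(dz)$ for distinct $k,l\in I$.

The affine process $X$ is the conservative Feller process with generator $\mathcal A_0+\mathcal L$, where
$$\mathcal A_0f(x)=\operatorname{tr}(a\nabla^2f)+\langle b,\nabla f\rangle+\int\big[f(x+z)-f(x)-\langle z_J,\nabla f\rangle 1_{|z|\le1}\big]\nu(dz),$$
$$\mathcal Lf(x)=\langle\beta x,\nabla f\rangle+\sum_{k\in I}x_k\Big(\operatorname{tr}(\alpha_k\nabla^2f)+\int\big[f(x+z)-f(x)-\langle z,\nabla f\rangle\big]\mu_k(dz)\Big).$$
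For $n=0$ these are the multi-type continuous-state branching processes with immigration (CBI processes). For $m=0$ they are the Lévy-driven Ornstein–Uhlenbeck (OU) processes.

On $\mathcal U=\{u\in\mathbb C^d:\operatorname{Re}u_I\le0,\ \operatorname{Re}u_J=0\}$ put $R_J(u)=\beta_{JJ}^\top u_J$ and
$$F(u)=\langle u,au\rangle+\langle b,u\rangle+\int\big(e^{\langle u,z\rangle}-1-\langle u,z_J\rangle1_{|z|\le1}\big)\nu(dz),$$
$$R_k(u)=\langle u,\alpha_ku\rangle+(\beta^\top u)_k+\int\big(e^{\langle u,z\rangle}-1-\langle u,z\rangle\big)\mu_k(dz),\qquad k\in I.$$
By [DFS, Theorem 2.7], the transition kernel satisfies
$$\int e^{\langle u,y\rangle}P_t(x,dy)=e^{\phi(t,u)+\langle x,\psi(t,u)\rangle},\qquad \phi(t,u)=\int_0^tF(\psi(s,u))\,ds,\tag{1.1}$$
where $\psi$ is the $\mathcal U$-valued flow solving $\partial_t\psi=R(\psi)$, $\psi(0,u)=u$.

Write $\|\eta-\eta'\|=\sup_B|\eta(B)-\eta'(B)|$. We call $X$

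- *weakly ergodic* if there is a probability measure $\pi$ with $P_t(x,\cdot)\to\pi$ weakly for all $x\in D$;
- *ergodic* if moreover $\|P_t(x,\cdot)-\pi\|\to0$ for all $x$;
- *exponentially ergodic* if $\|P_t(x,\cdot)-\pi\|\le C(x)e^{-ct}$ for some $c>0$ and some finite function $C$.

By the Feller property, $\pi$ is then invariant. A matrix is *stable* if all its eigenvalues have negative real part. Let $\theta_-$ and $\theta_+$ be the smallest and largest values of $-\operatorname{Re}\lambda$ over the eigenvalues $\lambda$ of $\beta$.

### 1.2 Results

Let $I_+$ be the set of types reached by immigration. It is the smallest subset of $I$ that contains every $k$ with $b_k+\int z_k\,\nu(dz)>0$, and contains $l$ whenever $k\in I_+$ and $\beta_{lk}>0$. Put $I_0=I\setminus I_+$ and $E=\mathbb R^{I_+\cup J}$.

Let $S$ be the linear span of the range of $a$, the support of $\nu$, and the ranges of $\alpha_k$ and supports of $\mu_k$ for $k\in I_+$. Put
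$$K=S+\beta S+\dots+\beta^{d-1}S.$$
Admissibility gives $S\subset E$ and $\beta E\subset E$, so $K\subset E$. We use a Kalman rank condition, and Grey's condition for the types not reached by immigration:

**(K)** $K=E$.

**(G)** For each $k\in I_0$, the function $\Phi_k(\lambda)=R_k(-\lambda e_k)$ is positive for large $\lambda$ and $\int^\infty d\lambda/\Phi_k(\lambda)<\infty$.

In the usual case $I_+=I$, condition (G) is void and (K) reads $K=\mathbb R^d$. Finally, let $v(t)=-\psi(t,-\mathbf 1)\in\mathbb R_+^I$.

**Theorem 1.** *$X$ is weakly ergodic if and only if*
$$\beta_{JJ}\text{ is stable},\quad \int_{|z|>1}\log|z|\,\nu(dz)<\infty,\quad v(t)\to0,\quad \int_0^\infty|F(-v(t))|\,dt<\infty.\tag{1.2}$$
*If $\beta$ is stable, then weak ergodicity, existence of an invariant probability measure, and the logarithmic moment condition are equivalent.*

**Theorem 2.** *$X$ is ergodic if and only if it is weakly ergodic and* (K) *and* (G) *hold. If* (K) *or* (G) *fails, there is an $x$ such that $P_t(x,\cdot)$ and $P_t(0,\cdot)$ are mutually singular for all $t$.*

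**Theorem 3.** *$X$ is exponentially ergodic if and only if $\beta$ is stable,* (K) *and* (G) *hold, and*
$$\int_{|z|>1}|z|^p\,\nu(dz)<\infty\quad\text{for some }p>0.$$

For $\theta>0$ define
$$\Lambda_\theta(t)=\int_t^\infty\nu(|z|>e^{\theta s})\,ds=\frac1\theta\int(\log|z|-\theta t)^+\,\nu(dz).$$

**Theorem 4.** *Suppose that $\beta$ is stable and $X$ is ergodic. If $0<\theta<\theta_-$ and $\Theta>\theta_+$, there are $c,C>0$ such that for all $t\ge0$ and $x\in D$,*
$$\Lambda_\Theta(t)-C(1+|x|)e^{-ct}\le\|P_t(x,\cdot)-\pi\|\le\Lambda_\theta(t)+C(1+|x|)e^{-ct}.$$

**Theorem 5.** *If $X$ is weakly ergodic, then $\pi$ is absolutely continuous if and only if it gives mass zero to every affine hyperplane.*

For example, take any non-deterministic one-dimensional CBI process with nonzero immigration. Conditions (K) and (G) hold automatically. So weak ergodicity implies ergodicity, also in the critical case $\beta=0$. The convergence is exponential exactly when $\beta<0$ and the tail of $\nu$ has some positive moment.

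### 1.3 Previous results

*Weak convergence.* The criterion for OU processes is due to Sato and Yamazato [SY]. The integral test for CBI processes goes back to Pinsky [Pi]; see [Li1]. For general affine processes with stable $\beta$, Jin, Kremer and Rüdiger [JKR] proved that the logarithmic moment is sufficient and left its necessity open. Theorem 1 settles this and also covers critical drift.

*Total variation for branching processes.* Li and Ma [LM] proved exponential ergodicity in dimension one under Grey's condition, for $\nu=0$. Friesen, Jin, Kremer and Rüdiger [FJKR1] considered general $\nu$, and Li [Li2] extended the method to measure-valued processes. Further sufficient conditions, obtained by coupling, are in [LLWZ]. Most recently, Chen and Ma [CM] treated critical and subcritical one-dimensional processes without Grey's condition. They take $\alpha_1=0$ and $\nu=0$, and assume that $\mu_1$ has a suitable density on an interval.

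*Total variation in higher dimensions.* Sufficient conditions are known for OU processes [Wa], two-factor models [BDLP, CL] and anisotropic stable noise [FJ]. They are also known for nondegenerate diffusions with finite-activity jumps [ZG]. Processes on cones are treated in [MSV], where irreducibility is assumed, or verified for finite-activity jumps. General jump measures are allowed in [FJKR2], which requires $\alpha_{k,kk}>0$, $b_k>m\alpha_{k,kk}$ and a rank condition on $a$. To our knowledge, necessary and sufficient conditions were not known even for one-dimensional CBI processes.

*Slow rates and densities.* For compound Poisson OU processes on the half-line, Fort and Roberts [FR] studied the subgeometric convergence caused by very heavy tails. Theorem 5 is an affine counterpart of Yamazato's theorem [Ya] on OU limit laws; see also Simon [Si].

*A correction.* The arXiv versions of [FJKR1, Theorem 5.7(b)] and [FJKR2, Theorem 1.3] assert exponential ergodicity under only a logarithmic moment of $\nu$. This is false. Take $D=\mathbb R_+$, $\beta<0$, $b>\alpha_1>0$ and $\nu(z>r)=(\log r)^{-1-p}$ for large $r$, with $p>0$. The hypotheses of both statements hold. But letting $\theta,\Theta\to|\beta|$ in Theorem 4 gives
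$$\|P_t(x,\cdot)-\pi\|\sim\frac{t^{-p}}{p\,|\beta|^{1+p}}.$$
The proof in [FJKR1] uses the inequality $\log(1+st)\le C\min\{s,\log(1+t)\}+Cs\log(1+t)$, which fails for $t=1/s$ and $s\to0$.

### 1.4 The main idea

The law $P_t(0,\cdot)$ is infinitely divisible. Its characteristic function need not decay, so we study its Lévy measure instead.

Integration by parts shows that a piece of the time-averaged Lévy measure, localized near a point $y$, has a small Fourier transform at $\xi$ whenever the symbol $\langle y,R(i\xi)\rangle$ is large and comparable to $|R(i\xi)|$. The symbol is linear in $y$, so pieces placed at linearly independent points cover all large frequencies between them. Weak ergodicity forces $|R(i\xi)|$ to grow polynomially. A fixed convolution of such pieces therefore has a density.

Below, $c$ and $C$ are positive constants that may change from line to line. Inequalities between vectors or matrices are entrywise.

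## 2. Preliminaries

Let $Z$ be the process with generator $\mathcal L$, let $Q_t$ be its kernel, and put $\gamma_t=P_t(0,\cdot)$. Formula (1.1) gives
$$Q_t(x+y,\cdot)=Q_t(x,\cdot)*Q_t(y,\cdot),\quad P_t(x,\cdot)=Q_t(x,\cdot)*\gamma_t,\quad\gamma_{t+s}=\gamma_t*(\gamma_sQ_t).\tag{2.1}$$
Also $Q_t(x,\cdot)=\delta_{e^{t\beta}x}$ for $x\in\mathbb R^J$. Dividing $(a,b,\nu)$ by $\ell\in\mathbb N$ divides $\phi$ by $\ell$ and produces an $\ell$-th convolution root $\gamma_t^{(\ell)}$ of $\gamma_t$. So $\gamma_t$ is infinitely divisible.

Write $\nu=\nu'+\nu''$, where $\nu'$ is the restriction of $\nu$ to a closed centred ball of radius at least $1$. Take the ball so large that the supports of $\nu'$ and $\nu$ span the same space. Primes will refer to the process with $\nu'$ in place of $\nu$. This process has the same $I_+$ and $K$. By (1.1),
$$P_t(x,\cdot)=P'_t(x,\cdot)*\mathrm{CP}\Big(\int_0^t\nu''Q_s\,ds\Big),\tag{2.2}$$
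where CP denotes the compound Poisson law with the given intensity.

By [DFS, Theorem 2.12], these processes are semimartingales whose characteristics are read off from the generator. Hence
$$X'_t=e^{t\beta}x+\int_0^te^{s\beta}b'\,ds+\int_0^te^{(t-s)\beta}\,dM_s,\qquad b'=b+\int(z-z_J1_{|z|\le1})\,\nu'(dz),\tag{2.3}$$
with $M$ a local martingale. Split $M=M^1+M^2$, where $M^2$ is the compensated sum of the jumps of size greater than $1$.

Localization and Gronwall's lemma show that $\mathbb E|X'_{s,I}|$ is locally bounded. The bracket of $M^1$ and the compensator of the total variation of $M^2$ grow at rate at most $C(1+|X'_{s,I}|)$. So $M$ is a martingale, as are its integrals against bounded deterministic functions. The same holds for $Z$, with $b'=0$ and rate at most $C|Z_{s,I}|$.

**Lemma 2.1.** *Suppose $\theta_-\ge0$. For every real $\theta<\theta_-$,*
$$\mathbb E_x|Z_t|\le C\big(|x|e^{-\theta t}+(|x|e^{-\theta t})^{1/2}\big).$$
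*If $\beta$ is stable, then also $\sup_t\int|y|\,\gamma'_t(dy)<\infty$.*

*Proof.* We have $\|e^{t\beta}\|\le C(1+t)^de^{-\theta_-t}$. Since $Z_I\ge0$, we also have $\mathbb E_x|Z_{s,I}|\le C|e^{s\beta}x|$. The second moment of the $M^1$-integral and the first moment of the $M^2$-integral are at most
$$C\int_0^t\|e^{(t-s)\beta}\|^j\,\mathbb E_x|Z_{s,I}|\,ds\le C|x|e^{-\theta t},$$
with $j=2$ and $j=1$ respectively. For $X'$, replace $\mathbb E_x|Z_{s,I}|$ by $1+\mathbb E_0|X'_{s,I}|$, which is bounded by (2.3). ∎

**Lemma 2.2.** *If $K=\mathbb R^d$ and $t>0$, then $\gamma_t$ is not concentrated on an affine hyperplane.*

*Proof.* By (2.2) it suffices to treat $\gamma'_t$. Suppose that $\langle\xi,X'_t\rangle$ is $\mathbb P_0$-a.s. constant, and put $\xi_s=e^{(t-s)\beta^\top}\xi$. The martingale $\int_0^\cdot\langle\xi_s,dM_s\rangle$ has a constant value at time $t$, so it vanishes on $[0,t]$. Its expected quadratic variation is
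$$\int_0^t\Big(\Gamma_0(\xi_s)+\sum_{k\in I}\mathbb E_0[X'_{s,k}]\,\Gamma_k(\xi_s)\Big)ds.$$
Here $\Gamma_0(\xi)=2\langle\xi,a\xi\rangle+\int\langle\xi,z\rangle^2\nu'(dz)$, and $\Gamma_k\in[0,\infty]$ is defined likewise from $(\alpha_k,\mu_k)$.

Since $K\subset E$, we have $I_+=I$. The off-diagonal entries of $\beta_{II}$ are nonnegative, so the definition of $I_+$ gives $\mathbb E_0X'_{s,k}=\int_0^s(e^{r\beta}b')_k\,dr>0$ for all $s>0$ and $k\in I$. Thus $\xi_s\perp S$ for almost all, and hence all, $s\in[0,t]$. Differentiating at $s=t$ gives $\xi\perp K$, so $\xi=0$. ∎

## 3. A lower bound, and weak ergodicity

For $u\in\mathcal U$ with $u_J=0$ and $k,l\in I$,
$$\partial_lR_k(u)=2\alpha_{k,kk}u_k1_{l=k}+\beta_{lk}+\int z_l\big(e^{\langle u,z\rangle}-1\big)\mu_k(dz).$$
For $h\in\mathbb R_+^I$ put $A_{kl}(h)=\partial_lR_k(-h)$. The matrix $A(h)$ is continuous and nonincreasing in $h$. Its off-diagonal entries are nonnegative, and $A(0)=\beta_{II}^\top$. For $\eta\in\mathbb R^I$,
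$$\operatorname{Re}\partial_kR_k(-h+i\eta)\le A_{kk}(h),\qquad|\partial_lR_k(-h+i\eta)|\le A_{kl}(h)\quad(l\ne k).\tag{3.1}$$
The second inequality uses $\beta_{lk}\ge\int z_l\,d\mu_k$.

**Lemma 3.1.** *Suppose $v(t)\to0$.*

(a) *If $v(t)=O(e^{-\theta t})$ with $\theta\ge0$, then the eigenvalues of $\beta_{II}$ have real part at most $-\theta$.*

(b) *There are $h\in\mathbb R_+^I$ and $w\in(0,\infty)^I$ with $A(h)w\le-\mathbf 1$.*

*Proof.* Whenever $v(t)\le h$,
$$\dot v=-R_I(-v)=\int_0^1A(sv)\,v\,ds\ge A(h)v.$$
Choose $h$ with $v(t)\le h$ for all $t$. Then $v(t)\ge e^{tA(h)}\mathbf 1>0$. For large $T$, the vector $w=2\int_0^Tv\,dt$ satisfies $A(h)w\le2(v(T)-\mathbf 1)\le-\mathbf 1$. This proves (b).

Given $\varepsilon>0$, for large $t_0$ and all $t\ge 0$ we have $v(t_0+t)\ge e^{tA(\varepsilon\mathbf 1)}v(t_0)$. The matrix exponential has nonnegative entries and $v(t_0)>0$, so $\|e^{tA(\varepsilon\mathbf 1)}\|=O(e^{-\theta t})$. Letting $\varepsilon\to0$ proves (a), by continuity of eigenvalues. ∎

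**Proposition 3.2.** *Let $\pi$ be any invariant probability measure and let $\Theta>\max(0,\theta_+)$. Then $\|\gamma_t-\pi\|\ge\Lambda_\Theta(t)$ for all large $t$. In particular, $\int_{|z|>1}\log|z|\,d\nu<\infty$.*

*Proof.* Fix $\max(0,\theta_+)<\Theta_0<\Theta_1<\Theta_2<\Theta$.

*Step 1: $Z$ descends at most exponentially fast.* The matrix $-(\beta+\Theta_0)$ is stable. So there is a positive definite $H$ with $\langle Hx,\beta x\rangle\ge-\Theta_0\langle Hx,x\rangle$. For $L\ge1$ put
$$\rho(x)=(L^2+\langle Hx,x\rangle)^{1/2},\qquad W=1/\rho.$$
With constants independent of $L$, the function $\rho$ is $C_H$-Lipschitz, $|\nabla W|\le C\rho^{-2}$ and $|\nabla^2W|\le C\rho^{-3}$. The drift term of $\mathcal LW$ is at most $\Theta_0W$, and the diffusion term is at most $CW/L$. For the jump terms we claim that
$$x_k\big[W(x+z)-W(x)-\langle z,\nabla W(x)\rangle\big]\le CW(x)\min(|z|,|z|^2/L),\qquad x,z\in D.$$

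If $C_H|z|\le\rho(x)/2$, Taylor's formula bounds the left side by $CW(x)|z|^2/\rho(x)$, which suffices. Otherwise, $z_k\ge0$ gives $x_kW(x+z)\le C\le CW(x)|z|$. The gradient term is also at most $CW(x)|z|$, and in this case $|z|\le C|z|^2/L$. The claim follows.

By dominated convergence, $\mathcal LW\le\Theta_1W$ for large $L$. Then $e^{-\Theta_1s}W(Z_s)$ is a supermartingale, and for each $r>0$,
$$Q_s(z,\{|y|\le r\})\le C_re^{\Theta_1s}/|z|.\tag{3.2}$$

*Step 2: old jumps are visible in total variation.* Put
$$\zeta_t=\int_t^\infty\!\int_{|z|>1}Q_s(z,\cdot)\,\nu(dz)\,ds.$$
Invariance and (2.1) give $|\hat\pi|\le|\hat\gamma_{t'}|$ for all $t'$. Also $\operatorname{Re}F(u)\le-\int_{|z|>1}(1-\operatorname{Re}e^{\langle u,z\rangle})\,\nu(dz)$ on $\mathcal U$. Apply this with $u=\psi(s,i\xi)$ for $s\in[t,t']$, let $t'\to\infty$, and use $e^x-1\ge x$. This gives
$$|\hat\gamma_t(\xi)|^2-|\hat\pi(\xi)|^2\ge2|\hat\pi(\xi)|^2\int(1-\cos\langle\xi,y\rangle)\,\zeta_t(dy).\tag{3.3}$$

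Fix $\varepsilon\in(0,1)$. Let $g$ be a product of centred triangular probability densities, supported where $|\hat\pi|^2\ge1-\varepsilon$. Then $0\le\hat g\le1$, and there is an $r$ with $\hat g(y)\le\varepsilon$ for $|y|>r$. Integrate (3.3) against $g$. The left side becomes the integral of $\hat g(y-y')$ against $\gamma_t\otimes\gamma_t-\pi\otimes\pi$, which is at most $2\|\gamma_t-\pi\|$. By (3.2), for large $t$,
$$\|\gamma_t-\pi\|\ge(1-\varepsilon)^2\zeta_t(|y|>r)\ge(1-\varepsilon)^2\big(1-C_re^{-(\Theta_2-\Theta_1)t}\big)\Lambda_{\Theta_2}(t).$$
Since $\Lambda_{\Theta_2}\ge(\Theta/\Theta_2)\Lambda_\Theta$, it remains to take $\varepsilon$ small. ∎

**Proof of Theorem 1.** *Necessity.* The limit $\pi$ of $\gamma_t$ is infinitely divisible, so $\hat\pi$ has no zeros. By (2.1), $Q_t(x,\cdot)\to\delta_0$ for every $x$. Taking $x\in\mathbb R^J$ shows that $\beta_{JJ}$ is stable, and taking $x=e_k$ shows that $v_k(t)\to0$. Next, $F(-v)\le0$, and $\phi(t,-\mathbf 1)$ tends to the finite number $\log\int e^{-\langle\mathbf 1,y\rangle}d\pi$. This gives the integral condition. Proposition 3.2 gives the logarithmic moment.

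*Sufficiency.* Assume (1.2). Choose $c>0$ with $|\psi_J(t,u)|\le Ce^{-2ct}|u|$. Lemma 3.1(a) gives $\theta_-\ge0$, so Lemma 2.1 gives $\mathbb E_{e_k}|Z_t|\le Ce^{ct}$.

Let $u\in\mathcal U$ with $|u_l|\le1$ for all $l\in I$. Then $|e^{\langle u,y\rangle}-1|\le3(1-e^{-\langle\mathbf 1,y\rangle})+|u_J||y|$ on $D$. Hence for $k\in I$,
$$|e^{\psi_k(t,u)}-1|\le B_k(t,u):=3v_k(t)+|u_J|\,\mathbb E_{e_k}|Z_t|.$$
The same bound holds along the segment from $0$ to $u$, which identifies the branch of the logarithm. So
$$B_k(t,u)\le\tfrac12\quad\Longrightarrow\quad|\psi_k(t,u)|\le2B_k(t,u).\tag{3.4}$$

Fix $T>0$ with $v(T)\le\mathbf 1/12$. For $\xi$ in a small neighbourhood of $0$ and all $k\in I$, we have $|\psi_k(s,i\xi)|\le1$ for $s\le T$, and $B_k(T,\psi(s,i\xi))\le1/2$ for all $s$. The flow property and (3.4) then give $|\psi_k(s,i\xi)|\le1$ for all $s$, by induction. Applying (3.4) with $u=\psi(t,i\xi)$ gives, for large $t$,
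$$|\psi_k(2t,i\xi)|\le6v_k(t)+Ce^{-ct}.\tag{3.5}$$

On bounded subsets of $\mathcal U$,
$$|F(u)|\le C|u_J|+\sum_{k\in I} b_k|u_k|+2\int\Big(1\wedge\sum_{k\in I}|u_k|z_k\Big)d\nu+2\int_{|z|>1}(1\wedge|u_J||z|)\,d\nu.$$
Therefore, for large $t$,
$$|F(\psi(2t,i\xi))|\le C|F(-v(t))|+Ce^{-ct}+C\int_{|z|>1}(1\wedge e^{-ct}|z|)\,d\nu,$$
and the right side is integrable in $t$ by (1.2).

So the characteristic function of $\gamma_{t'-t}Q_t$ tends to $1$ near the origin as $t'\ge t\to\infty$. Hence these laws tend to $\delta_0$. By (2.1), $(\gamma_t)$ is Cauchy in the Prokhorov metric, and so it converges. Likewise (3.5) gives $Q_t(x,\cdot)\to\delta_0$. Thus $X$ is weakly ergodic.

If $\beta$ is stable, Jensen's inequality gives $v_k(t)\le\langle\mathbf 1,e^{t\beta}e_k\rangle\le Ce^{-ct}$. The logarithmic moment then implies all of (1.2). Together with Proposition 3.2, this proves the last assertion. ∎

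## 4. Smoothing

Throughout this section $X$ is weakly ergodic. We shall use the identity
$$2\langle\xi,\alpha_k\xi\rangle+\int|e^{i\langle\xi,z\rangle}-1|^2\mu_k(dz)=-2\operatorname{Re}R_k(i\xi),\qquad k\in I.\tag{4.1}$$

**Lemma 4.1.** *$|\xi|\le C(1+|R(i\xi)|)^2$ for all $\xi\in\mathbb R^d$.*

*Proof.* Since $\beta_{JJ}$ is invertible, $|\xi_J|\le C|R(i\xi)|$. We may therefore assume $m\ge1$. Take $h,w$ from Lemma 3.1(b), and let $k\in I$ attain $\tau=\max_{l\in I}|\xi_l|/w_l$. Integrating the derivative of $R_k$ along a segment and using (3.1),
$$|R_k(-h+i\xi_I)-R_k(-h)|\ge-A_{kk}(h)|\xi_k|-\sum_{l\ne k}A_{kl}(h)|\xi_l|\ge-\tau(A(h)w)_k\ge c|\xi_I|.$$
On the other hand, for $u,u'\in\mathcal U$,
$$R_k(u+u')=R_k(u)+R_k(u')+2\langle u,\alpha_ku'\rangle+\int(e^{\langle u,z\rangle}-1)(e^{\langle u',z\rangle}-1)\,\mu_k(dz).$$
Take $u=i\xi$ and $u'=-h-i\xi_J$. We have $|R_k(u')|\le C(1+|u'|^2)$ and $|e^{\langle u',z\rangle}-1|\le2\wedge|u'||z|$. Cauchy–Schwarz and (4.1) give
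$$|R_k(-h+i\xi_I)|\le C(1+|R(i\xi)|+|\xi_J|^2).$$
Combining these estimates proves the lemma. ∎

Let $\Sigma_t$ and $\Pi_t$ be the Gaussian covariance and the Lévy measure of $\gamma_t$. The law $\gamma_sQ_t$ is infinitely divisible, with roots $\gamma_s^{(\ell)}Q_t$. So by (2.1), both $\Pi_t$ and the quadratic form $\Sigma_t$ increase with $t$. Their limits $\Pi_\infty$ and $\Sigma_\infty$ are the Lévy measure and Gaussian covariance of $\gamma_\infty:=\pi$. For $\Pi_\infty$ this follows from [Sa, Theorem 8.7]. For $\Sigma_\infty$ it then follows by monotone convergence in $\log|\hat\gamma_t|$.

The next lemma is the key estimate.

**Lemma 4.2.** *Let $T<\infty$, $U=\int_0^T\Pi_t\,dt$, $\chi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ and $\delta>0$. There is a constant $C$ such that*
$$\Big|\int e^{i\langle\xi,x\rangle}\chi(x)\,U(dx)\Big|\le C(1+|R(i\xi)|)^{-1/2}$$
*for every $\xi$ satisfying $|\langle x,R(i\xi)\rangle|\ge\delta|R(i\xi)|$ for all $x\in\operatorname{supp}\chi$.*

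*Proof.* We may assume $r:=|R(i\xi)|\ge1$. Put
$$g(x)=\frac{\chi(x)}{\langle x,R(i\xi)\rangle},\qquad f(x)=e^{i\langle\xi,x\rangle}g(x).$$
Then $g\in C_c^\infty$ and $\|g\|_{C^2}\le C/r$. The product rule gives $\mathcal Lf=e^{i\langle\xi,x\rangle}(\chi+\mathcal E)$, where
$$\mathcal E(x)=\mathcal Lg(x)+\sum_{k\in I}x_k\Big(2i\langle\xi,\alpha_k\nabla g(x)\rangle+\int(e^{i\langle\xi,z\rangle}-1)\big(g(x+z)-g(x)\big)\mu_k(dz)\Big).$$

The drift term of $\mathcal Lg$ is $O(1/r)$ and is supported in $\operatorname{supp}\chi$. By Cauchy–Schwarz and (4.1), all other terms of $\mathcal E$ are bounded by $C|x_I|r^{-1/2}$. They vanish for large $|x_I|$, because jumps cannot decrease $x_I$. Hence on $D$,
$$|\mathcal E|\le Cr^{-1/2}\omega,\qquad\text{where }\omega(x)=1\wedge(|x_I|+|x|^2).$$

Next, $\omega(x)\le C(1-e^{-\langle\mathbf 1,x\rangle})+C\int_{|\eta|\le1}(1-\cos\langle\eta,x\rangle)\,d\eta$. Since $\operatorname{Re}\phi\le0$, we also have $\ell|1-e^{\phi/\ell}|\le|\phi|$. It follows that
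$$\sup_{\ell\ge1,\ t\le T}\ \ell\,\gamma_t^{(\ell)}(\omega)<\infty.\tag{4.2}$$

Apply Dynkin's formula to the process with generator $\ell^{-1}\mathcal A_0+\mathcal L$, started at $0$. Since $f(0)=0$,
$$\ell\gamma_T^{(\ell)}(f)=\int_0^T\Big(\gamma_t^{(\ell)}(\mathcal A_0f)+\ell\gamma_t^{(\ell)}\big(e^{i\langle\xi,\cdot\rangle}\chi\big)+\ell\gamma_t^{(\ell)}\big(e^{i\langle\xi,\cdot\rangle}\mathcal E\big)\Big)dt.$$
Let $\ell\to\infty$ with $\xi$ fixed. Then $\gamma_t^{(\ell)}\to\delta_0$. The function $\mathcal A_0f$ is bounded and continuous, and $\mathcal A_0f(0)=\nu(f)$. Moreover $\ell\gamma_t^{(\ell)}\to\Pi_t$ on bounded continuous functions vanishing near $0$ [Sa, Corollary 8.9]. By (4.2) and dominated convergence,
$$\big|U(e^{i\langle\xi,\cdot\rangle}\chi)\big|\le|\Pi_T(f)|+T|\nu(f)|+Cr^{-1/2}\le Cr^{-1/2}.\qquad∎$$

We now account for the Gaussian part. Write $\mathcal N(\Sigma)$ for the centred Gaussian law with covariance $\Sigma$. The ranges of $\Sigma_t$ increase, so they equal a fixed subspace $G$ for all $t\in[T_0,\infty]$, with some $T_0\ge1$. A nonnegative random variable has no Gaussian factor, so $G\subset\mathbb R^J$.

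By (2.1), the law $\mathcal N(\Sigma_s)Q_t=\mathcal N(e^{t\beta}\Sigma_se^{t\beta^\top})$ is a convolution factor of $\gamma_{s+t}$. Since
$$\langle\xi,\Sigma_{s+t}\xi\rangle=-2\lim_{\lambda\to\infty}\lambda^{-2}\log|\hat\gamma_{s+t}(\lambda\xi)|,$$
the covariance of this factor is dominated by $\Sigma_{s+t}$. Thus $e^{t\beta}G\subset G$, and so $\beta G\subset G$.

Put $q=d-\dim G$ and $N=4d+1$. Call a $q$-tuple of vectors *spanning* if together with $G$ it spans $\mathbb R^d$. For $T\in[T_0,\infty]$, construct $Y\sim\gamma_T$ by the Lévy–Itô decomposition, using a Poisson process $\mathcal P$ of intensity $\Pi_T$. Let $\Omega_T$ be the event that $\mathcal P$ contains $N$ disjoint spanning tuples. If $q=0$, this is the sure event.

**Proposition 4.3.** *$\mathbb P(Y\in B,\ \Omega_T)=0$ for every Lebesgue-null Borel set $B$.*

*Proof.* Let $\sigma_T$ be the image under summation of the restriction of $\Pi_T^{\otimes q}$ to spanning tuples. Bound $1_{\Omega_T}$ by the number of ordered families of $N$ disjoint spanning tuples in $\mathcal P$. Adding finitely many points to $\mathcal P$ adds their sum to $Y$. So the multivariate Mecke formula [LP, Theorem 4.4] gives
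$$\mathbb P(Y\in B,\ \Omega_T)\le(\sigma_T^{*N}*\gamma_T)(B).$$
Put $\Sigma=\Sigma_{T_0}$. Since $\mathcal N(\Sigma)$ is a factor of $\gamma_T$, it suffices to show that $\sigma_T^{*N}*\mathcal N(\Sigma)$ vanishes on null sets. By monotone convergence we may assume $T<\infty$. Then $\Pi_T\le U:=\int_0^{T+1}\Pi_t\,dt$.

Fix a spanning tuple $(y_1,\dots,y_q)$ and a basis $y_{q+1},\dots,y_d$ of $G$. Choose $0<\delta<\min_j|y_j|$ such that
$$\max_j|\langle y_j,w\rangle|\ge2\delta|w|\quad\text{for all }w\in\mathbb C^d.$$
For $j\le q$, choose a smooth $\chi_j\ge0$ supported in the $\delta$-ball around $y_j$, with $\chi_j(y_j)>0$. Consider the finite measure
$$\tau=(\chi_1U)*\dots*(\chi_qU)*\mathcal N(\Sigma/N).$$

Given $\xi$, pick $j$ with $|\langle y_j,R(i\xi)\rangle|\ge2\delta|R(i\xi)|$.

- If $j\le q$, then Lemma 4.2 applies to the factor $\chi_jU$.
- If $j>q$, then $\langle y_j,R(i\xi)\rangle=i\langle\beta y_j,\xi\rangle$ with $\beta y_j\in G$. So $\langle\xi,\Sigma\xi\rangle\ge c|R(i\xi)|^2$, and the Gaussian factor contributes at most $e^{-c|R(i\xi)|^2}$.

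In both cases Lemma 4.1 yields
$$|\hat\tau(\xi)|\le C(1+|R(i\xi)|)^{-1/2}\le C(1+|\xi|)^{-1/4}.$$
Since $N/4>d$, a convolution of any $N$ measures of this form has an integrable Fourier transform, and hence a density.

Countably many of the open sets $\{\chi_1\otimes\dots\otimes\chi_q>0\}$ cover the spanning tuples. So $\sigma_T^{*N}*\mathcal N(\Sigma)$ is absolutely continuous with respect to a countable sum of such convolutions. ∎

**Proof of Theorem 5.** Suppose that $\pi$ charges no hyperplane, and take $T=\infty$. Let $V_r$ be the span of $G$ and the points of $\mathcal P$ in $\{|y|\le r\}$. By Kolmogorov's zero–one law, $V=\bigcap_{r>0}V_r$ is almost surely a deterministic subspace.

Almost surely $V_r=V$ for small $r$, so only finitely many points of $\mathcal P$ lie outside $V$. Thus $\Pi_\infty(V^c)<\infty$. If there were a nonzero $\xi\perp V$, then $\langle\xi,Y\rangle$ would be a shifted compound Poisson variable and would have an atom. Hence $V=\mathbb R^d$.

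Almost surely, then, every ball around $0$ contains a spanning tuple of $\mathcal P$. So $\mathbb P(\Omega_\infty)=1$, and Proposition 4.3 shows that $\pi$ is absolutely continuous. The converse is trivial. ∎

## 5. Ergodicity in total variation

**Lemma 5.1.**

(a) *$P_t(x,E)=1$ for $x\in D\cap E$.*

(b) *If* (G) *holds, then $Q_1(x,E^c)\le C(1\wedge|x|)$.*

(c) *If* (G) *fails for $k\in I_0$, then $P_t(e_k,E)=0$ for all $t$.*

*Proof.* We may assume $I_0\ne\emptyset$. Put $w(t)=-\psi(t,-\lambda\mathbf 1_{I_0})$ for $\lambda>0$. If $h\ge0$ is supported on $I_0$, then $F(-h)=0$ and $R_l(-h)=0$ for $l\notin I_0$. Since $R$ is locally Lipschitz, Gronwall's lemma shows that $w(t)$ stays supported on $I_0$. Therefore
$$P_t(x,E)=Q_t(x,E)=\lim_{\lambda\to\infty}e^{-\langle x,w(t)\rangle},$$
which proves (a).

Put $\bar w=\max_kw_k$. Since $0\le A_{kl}\le\beta_{lk}$ for $l\ne k$,
$$-\Phi_k(w_k)\le\dot w_k\le-\Phi_k(w_k)+C\bar w.$$
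Each $\Phi_k$ is convex with $\Phi_k(0)=0$. If (G) fails for $k$, then either $\Phi_k\le0$ everywhere, or $\Phi_k$ is eventually positive and $\int^\infty1/\Phi_k=\infty$. In both cases the left inequality gives $w_k(t)\to\infty$ as $\lambda\to\infty$. This proves (c).

Under (G), put $\Phi=\min_{k\in I_0}\Phi_k$. Then $\int^\infty1/\Phi<\infty$, and convexity of each $\Phi_k$ gives $\Phi(s)/s\to\infty$. Choose $s_0$ so large that $\Phi(s)\ge2Cs$ for $s\ge s_0$ and $\int_{s_0}^\infty2/\Phi\le1$. Almost everywhere on $\{\bar w\ge s_0\}$, the derivative of $\bar w$ is at most $-\Phi(\bar w)/2$. Hence $\bar w(1)\le s_0$ for every $\lambda$. This proves (b). ∎

By (a), $X$ restricts to an affine process on $D\cap E$, whose parameters are obtained by deleting the indices in $I_0$. The restriction has the same space $K$, and it is weakly ergodic if $X$ is.

**Lemma 5.2.** *Suppose that $X$ is weakly ergodic and that* (K) *and* (G) *hold. There are $\kappa>0$ and $T\ge1$ such that for all $t\ge T$ and $x,y\in D$,*
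$$\|P_t(x,\cdot)-P_t(y,\cdot)\|\le1-\kappa+\varepsilon_t(x)+\varepsilon_t(y),$$
*where $\varepsilon_t(x)=C\,\mathbb E_x[(1\wedge|Z_{t-1}|)+(1\wedge|Z_t|)]$.*

*Proof.* Apply Section 4 to the restricted process, with $T=T_0$. By Lemma 2.2, $G$ and $\operatorname{supp}\Pi_T$ together span $E$. So the support of $\Pi_T$ contains a spanning tuple. Spanning is an open condition, and therefore $\mathbb P(\Omega_T)>0$. By Proposition 4.3, $\gamma_T$ has a nonzero component that is absolutely continuous on $E$.

Translations are continuous in $L^1(E)$. So there are $\kappa>0$ and a ball $O$ around $0$ in $E$ such that
$$\|\gamma_T*\delta_z-\gamma_T*\delta_{z'}\|\le1-\kappa\qquad(z,z'\in O).$$
This is trivially true if $E=\{0\}$. Since $\gamma_T$ is a factor of $\gamma_t$, (2.1) gives
$$\|P_t(x,\cdot)-P_t(y,\cdot)\|\le1-\kappa+Q_t(x,O^c)+Q_t(y,O^c).$$
Finally $Q_t(x,O^c)\le\varepsilon_t(x)$, by Lemma 5.1(b) and Markov's inequality. ∎

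**Proof of Theorem 2.** *Sufficiency.* We argue as in the zero–two law [De]. For probability measures $\eta,\eta'$, let $L(\eta,\eta')$ be the decreasing limit of $\|\eta P_t-\eta'P_t\|$. Weak ergodicity gives $\varepsilon_t\to0$ pointwise and boundedly. Lemma 5.2 and the Jordan decomposition of $\eta-\eta'$ yield
$$L(\eta,\eta')\le(1-\kappa)\|\eta-\eta'\|.$$
Apply this to $\eta P_s$ and $\eta'P_s$, and let $s\to\infty$. We get $L(\eta,\eta')\le(1-\kappa)L(\eta,\eta')$, so $L(\eta,\eta')=0$. Now take $\eta=\delta_x$ and $\eta'=\pi$.

*Necessity.* If (G) fails, Lemma 5.1(a) and (c) give the asserted singularity.

If (K) fails, pass to the restricted process. For $\xi\perp K$, the number $F(i\xi)$ is purely imaginary, $R(i\xi)=i\beta^\top\xi$, and $\beta^\top\xi\perp K$. Hence $\psi(t,i\xi)=ie^{t\beta^\top}\xi$ and $|\hat\gamma_t(\xi)|=1$ on $K^\perp$. It follows that $P_t(x,\cdot)$ is concentrated on $c_t+e^{t\beta}x+K$, for some vector $c_t$ independent of $x$. Choose $x\in(D\cap E)\setminus K$. Then $e^{t\beta}x\notin K$, so $P_t(x,\cdot)$ and $P_t(0,\cdot)$ live on disjoint cosets of $K$. ∎

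## 6. Rates of convergence

**Proof of Theorem 4.** By Theorems 1 and 2, conditions (K) and (G) and the logarithmic moment hold. The truncated process $X'$ is also weakly ergodic, with a limit $\pi'$.

*Step 1: the initial point is forgotten exponentially fast.* We follow the proof of Harris' theorem in [HM]. By Lemma 2.1,
$$\varepsilon_t(x)+\mathbb E_x|Z_t|\le Ce^{-ct}(1+|x|)\quad(t\ge 1),\qquad C_0:=1+\sup_t\int|y|\,d\gamma'_t<\infty.$$
Take $\kappa$ from Lemma 5.2 applied to $X'$, and put
$$\mathsf d(x,y)=1_{x\ne y}\Big(1+\frac{\kappa}{4C_0}(|x|+|y|)\Big).$$
For $x\ne y$ and large $t$, the mean of $\mathsf d$ under a maximal coupling of $P'_t(x,\cdot)$ and $P'_t(y,\cdot)$ is at most
$$1-\kappa/2+Ce^{-ct}(1+|x|+|y|).$$
For one sufficiently large $t$, this is at most $(1-\kappa/4)\,\mathsf d(x,y)$ for all $x\ne y$. Iterate this coupling, use that total variation distance is nonincreasing in time, and apply (2.2). We obtain
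$$\Delta_t(x):=\|P_t(x,\cdot)-\gamma_t\|\le\|P'_t(x,\cdot)-\gamma'_t\|\le C(1+|x|)e^{-ct}.\tag{6.1}$$
It therefore suffices to prove the theorem for $x=0$. The lower bound is then Proposition 3.2, after enlarging $C$ to cover bounded times.

*Step 2: the upper bound.* Fix $\theta<\theta_1<\theta_2<\theta_-$. Split $t=t_1+s$ with $t_1=\theta t/\theta_1$. Since $\pi=\gamma_t*(\pi Q_t)$ and $\gamma_s$ is a factor of $\gamma_t$,
$$\|\pi-\gamma_t\|\le\|\gamma_s*(\pi Q_t)-\gamma_s\|\le\int\Delta_s\,d(\pi Q_{t_1}).\tag{6.2}$$

Let $(r_j,z_j,Y_j)$ be the points of a Poisson process with intensity $1_{r>t_1}\,dr\,\nu''(dz)\,Q_r(z,dy)$. Independently, let $Y'\sim\pi'Q_{t_1}$. Call a point *bad* if $|z_j|>e^{\theta_1r_j}$. The expected number of bad points is at most $\Lambda_{\theta_1}(t_1)\le\Lambda_\theta(t)$. For the other points, Lemma 2.1 with exponent $\theta_2$ gives
$$\mathbb E|Y'|+\mathbb E\sum_{j\text{ not bad}}|Y_j|\le C+C\nu''(D)\int_0^\infty e^{-(\theta_2-\theta_1)r/2}\,dr\le C,$$
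uniformly in $t$.

In particular $Y'+\sum_jY_j$ converges absolutely almost surely. Its characteristic function is $\exp\int_{t_1}^\infty F(\psi(r,i\xi))\,dr$, so its law is $\pi Q_{t_1}$. In (6.2), bound $\Delta_s$ by $1$ if there is a bad point, and by (6.1) otherwise. This gives
$$\|\pi-\gamma_t\|\le\Lambda_\theta(t)+Ce^{-cs}.$$
Since $s=(1-\theta/\theta_1)t$, the proof is complete. ∎

**Proof of Theorem 3.** Under the stated conditions, $X$ is ergodic by Theorems 1 and 2. Markov's inequality gives $\Lambda_\theta(t)\le Ce^{-p\theta t}$. So Theorem 4 yields
$$\|P_t(x,\cdot)-\pi\|\le C(1+|x|)e^{-ct}.$$

Conversely, let $X$ be exponentially ergodic. By Theorems 1 and 2, $\beta_{JJ}$ is stable and (K) and (G) hold. Testing against $e^{-\langle\mathbf 1,y\rangle}$ gives, for $k\in I$,
$$e^{\phi(t,-\mathbf 1)}\big(1-e^{-v_k(t)}\big)\le\|\gamma_t-P_t(e_k,\cdot)\|\le Ce^{-ct}.$$
The first factor has a positive limit, so $v(t)=O(e^{-ct})$. By Lemma 3.1(a), $\beta_{II}$ is stable. Since $\beta$ is block triangular, $\beta$ is stable.

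Finally, fix $\Theta>\theta_+$. Proposition 3.2 gives, for large $t$,
$$\nu(|z|>e^{\Theta(t+1)})\le\Lambda_\Theta(t)\le Ce^{-ct}.$$
Hence $\int_{|z|>1}|z|^p\,d\nu<\infty$ for $0<p<c/\Theta$. ∎
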